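\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Lh}{\Lambda_{\mathrm{hid}}}
\newcommand{\Lv}{\Lambda_{\mathrm{vis}}}
\DeclareMathOperator{\vol}{vol}

\title{Volumes of foliated surfaces with leaves of bounded gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
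We prove that the volumes of algebraically integrable foliated surfaces of general type satisfy the descending chain condition when the gonality of the general leaf is bounded. If the gonality is at most $d$, the volume is at least $(2d)^{-72}$, whatever the genus of the leaves. This answers a question of Hacon and Langer for these foliations. The main ingredient is an inequality bounding the variation of the branch points of a family of covers of the line by the variation of the covering curves.
\end{abstract}

\maketitle

\section{Introduction}

The volume is the first invariant by which varieties of general type are sorted. In each dimension it satisfies the descending chain condition (DCC) \cite{Ale,HMX}, a fact which underlies the boundedness of their moduli spaces. A foliation $\cF$ on a projective surface also has a canonical divisor $K_\cF$. Its volume $\vol(\cF)$, computed on a model with reduced singularities, is a birational invariant, and $\cF$ is of general type when $\vol(\cF)>0$.

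Hacon and Langer asked whether these volumes satisfy the DCC, and in particular whether they are bounded away from zero \cite[Question 4]{HL}; see also \cite[\S 3]{Cas}. The argument used for varieties is not available, because no fixed multiple of $K_\cF$ always defines a birational map \cite{Lu}. The question is open even for \emph{algebraically integrable} foliations, that is, those with a rational first integral. There the difficulty is that the genus of the leaves is unbounded. Our main result allows any genus, provided the gonality is bounded.

\begin{theorem}\label{thm:main}
Fix $d\ge2$. Let $\mathcal V_d$ be the set of volumes of algebraically integrable foliated surfaces of general type whose general leaf has gonality at most $d$. Then
\begin{enumerate}
\item $\mathcal V_d$ satisfies the DCC, and
\item $\min\mathcal V_d\ge(2d)^{-72}$.
\end{enumerate}
\end{theorem}

The set $\mathcal V_d$ is never discrete (see Section \ref{sec:example}). We do not expect the exponent to be sharp. The question of Hacon and Langer remains open for leaves of unbounded gonality and for foliations with no first integral.

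For leaves of fixed genus the volumes form a discrete set, by Pereira--Svaldi \cite{PS} and, in all dimensions, Han--Jiao--Li--Liu \cite{HJLL}. Fan \cite{Fan} proved the DCC when both the foliations and their leaves are birationally bounded. Guo--Hu--L\"u \cite{GHL} showed that $\vol(\cF)\ge1/6$ if $K_\cF$ has a nonzero section, and announced an extension of their method to higher plurigenera. The closest result is due to L\"u and Zhang \cite{LZ}, who proved that $\min\mathcal V_2=1/15$. To our knowledge, no lower bound independent of the genus was known for any $d\ge3$, and the DCC was not known for $d=2$.

A foliation as in Theorem \ref{thm:main} is birational to a non-isotrivial fibration $f:X\to C$ of genus $g\ge2$. Let $S$ be the generic fiber, a curve over $K=\CC(C)$. By \cite[Theorem 1.2]{LT},
\begin{equation}\label{eq:vol}
\vol(\cF)=\kappa(S),
\end{equation}
where $\kappa(S)$ is the self-intersection of the relative dualizing sheaf of a stable model, divided by the degree of the base change. There is a similar invariant $\kappa(S,D)$ for a curve with marked points $D$ (see Definition \ref{def:kappa}). Since $\kappa\le12\lambda$, we also obtain the following. It answers, for bounded gonality, a question of Liu and Tan recalled in \cite[\S1]{LZ}.

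\begin{cor}
The modular degree $\lambda(f)$ of the Hodge bundle of a non-isotrivial fibration of genus at least $2$ and gonality at most $d$ is at least $(2d)^{-72}/12$.
\end{cor}

For double covers of the line, every collision of branch points contributes positively to $\kappa$ \cite{CH}. This fails in higher degree, where branch points can collide while their ramification points stay on different sheets. We control such collisions using the Hodge index theorem on the Galois closure.

\begin{theorem}[see Theorem \ref{thm:branch}]
Let $T\to\PP^1$ be a cover of degree $d\ge2$ which is indecomposable over $K$. If its reduced branch divisor $B$ has degree at least $128d^8$, then
\[
\kappa(\PP^1,B)\le65d^7\,\kappa(T).
\]
\end{theorem}

In Section \ref{sec:diff} we prove a lower bound and the DCC for curves carrying a suitable pluricanonical form. Section \ref{sec:branch} contains the inequality above. In Section \ref{sec:bounded} we prove the DCC for covers with $\kappa(\PP^1,B)$ bounded. There we mark additional points so that the volume increases only slightly and acquires a bounded denominator. Section \ref{sec:proof} completes the proof.

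The ground field is $\CC$ throughout.

\section{Preliminaries on stable models}

We refer to \cite{ACG} for stable curves. From now on $K$ is the function field of a complex curve, and it is allowed to vary. A curve over $K$ is smooth, projective and geometrically connected.

\subsection{Marked curves}
A \emph{marked curve} $(S,D)$ is a curve $S$ over $K$ with a reduced divisor $D$ such that $2g(S)-2+\deg D>0$.

Let $K'=\CC(C')$ be a finite Galois extension of $K$, with group $\Gamma$, over which the points of $D$ are rational. A \emph{model} of $(S,D)$ is a flat projective family $\cX\to C'$ of nodal curves with generic fiber $S_{K'}$, on which the closures $\bar x$ of the points $x\in D$ are disjoint sections in the smooth locus. We write $\omega=\omega_{\cX}$ for the relative canonical class.

\emph{All intersection numbers and volumes on surfaces over $C'$ are divided by $|\Gamma|$.} A node $q$ with local equation $uv=t^{k_q}$ has \emph{length} $\ell_q=k_q/|\Gamma|$. With these conventions we may enlarge $K'$ freely.

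\begin{definition}\label{def:kappa}
Let $P=\omega+\bar D$ on the stable model of $(S,D)$. We put $\kappa(S,D)=P^2$ and $\kappa(S)=\kappa(S,0)$.
\end{definition}

The group $\Gamma$ acts on the stable model. The class $P$ is nef, $P\cdot\bar x=0$ for $x\in D$, and $P^2>0$ exactly when $(S,D)$ is not isotrivial.

On any model, we call $q$ a \emph{tail node} if it separates its fiber and one of the two sides has arithmetic genus $0$ and misses $\bar D$. This side $Z_q$ is the \emph{tail} of $q$. Let $\tau(\cX,D)$ be the total length of the tail nodes.

\begin{lemma}\label{lem:basic}
Let $(S,D)$ be a marked curve.
\begin{enumerate}[label=(\alph*)]
\item For every model $\cX$ we have $\kappa(S,D)=(\omega+\bar D)^2+\tau(\cX,D)$.
\item If $D\le D^+$ with $D^+$ reduced, then $\kappa(S,D)\le\kappa(S,D^+)\le\vol(\omega+\bar D^+)$, where the volume is taken on the stable model of $(S,D)$.
\item Suppose that the stabilizer in $\Gamma$ of each point of the stable model acts on the fiber of $\mathcal O(P)$ by a character of order dividing $N$. Then $N^2\kappa(S,D)\in\ZZ$.
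\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the contraction of $\cX$ onto the stable model. Comparing degrees on the contracted curves gives
\begin{equation}\label{eq:tails}
\omega+\bar D=c^*P+\sum_{q\text{ tail node}}k_qZ_q .
\end{equation}
The divisors $k_qZ_q$ are pairwise orthogonal and have square $-\ell_q$. This proves (a).

Now let $\cX$ be the stable model of $(S,D^+)$. Its class $\omega+\bar D^+$ dominates $c^*P$ by \eqref{eq:tails}, and pushing forward by $c$ does not decrease volumes. This proves (b). In (c), the line bundle $\mathcal O(NP)$ descends to the quotient by $\Gamma$, where its self-intersection is $N^2\kappa(S,D)$.
\end{proof}

\subsection{Covers}
We use admissible covers in the following form \cite{HM}. Let $\cY\to C'$ be a family of nodal curves with disjoint sections in its smooth locus. Let $S$ be a cover of the generic fiber which is \'etale away from these sections, with ramification divisor $R$. After enlarging $K'$, the normalization $\varphi:\cX\to\cY$ in $K'(S)$ is a model of $S$ marked by the preimages of the sections. Its nodes are exactly the points over the nodes of $\cY$, where $\varphi$ has the form $(u,v)\mapsto(u^r,v^r)$. Moreover $\omega_\cX=\varphi^*\omega_\cY+\bar R$.

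\begin{lemma}\label{lem:pull}
Let $S\to T$ be a finite $K$-morphism with ramification divisor $R$, where $g(S)\ge2$. Let $\cX$ be the stable model of $S$, and let $\cT\to C'$ be a family of nodal curves with generic fiber $T_{K'}$.
\begin{enumerate}[label=(\alph*)]
\item Sections of $m\omega_\cT$ pull back to sections of $m\omega_\cX$.
\item Suppose $g(T)\ge2$ and $\cT$ is stable. Let $P_S$ and $P_T$ be the pullbacks of $\omega_\cX$ and $\omega_\cT$ to a resolution $\cW$ of $\cX\dashrightarrow\cT$. Then $P_S-P_T-\bar R$ is effective. In particular $\kappa(S)\ge\kappa(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\cT$ has canonical singularities, $K_\cW$ dominates the pullback of $K_\cT$. Pushing forward to $\cX$ gives (a). In (b) it shows that the pushforward of $P_S-P_T$ is effective. Since $P_T-P_S$ is nef over $\cX$, the negativity lemma \cite[Lemma 3.39]{KM} shows that $P_S-P_T$ is effective. Its horizontal part is $\bar R$.
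\end{proof}

\section{Integral differentials}\label{sec:diff}

\begin{definition}
An \textbf{integral $m$-differential} on $(S,D)$ is a nonzero $\Gamma$-invariant section of $mP$ on the stable model.
\end{definition}

\subsection{Consequences for the volume}
The first estimate rests on the Hurwitz bound for components of fibers, which was used for foliations in \cite[Lemma 5.2]{PS} and sharpened in \cite{GHL}.

\begin{prop}\label{prop:gap}
If $(S,D)$ is not isotrivial and has an integral $m$-differential $\eta$, then
\[
\kappa(S,D)\ge\frac1{42m(m+1)^2}.
\]
\end{prop}

\begin{proof}
Let $D^+$ be the union of $D$ and the zeros of $\eta$ on $S$. Lemma \ref{lem:basic}(b) gives
\[
0<\kappa(S,D^+)\le(m+1)^2\kappa(S,D).
\]
We now work on the stable model of $(S,D^+)$, with $P=\omega+\bar D^+$. By \eqref{eq:tails}, $\eta$ is a section of $mP$. Its divisor is
\begin{equation}\label{eq:div}
\sum_{x\in D^+}(\mu_x+m)\bar x+\sum_A\nu_AA,\qquad \nu_A\ge0,
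\end{equation}
where $\mu_x$ is the order of the differential $\eta$ at $x$, and $A$ runs over the components of the fibers.

The stabilizer $\Gamma_A$ is cyclic and acts faithfully on the cotangent line of $C'$ at the point below $A$. Let $t$ be a uniformizer at this point. Let $I_A\subset\Gamma_A$ be the subgroup acting trivially on $A$, and put $k_A=[\Gamma_A:I_A]$. The restriction of $t^{-\nu_A}\eta$ to $A$ is a nonzero rational $m$-differential, so it is fixed by $I_A$. Hence $a_A=\nu_A/|I_A|$ is an integer. Intersecting \eqref{eq:div} with $P$ gives
\begin{equation}\label{eq:vertex}
m\,\kappa(S,D^+)=\sum_{A\bmod\Gamma}a_A\frac{\deg(P|_A)}{k_A}.
\end{equation}
Each fraction is the canonical degree of a hyperbolic orbifold curve, possibly with cusps, so it is at least $1/42$. As the sum is positive, it is at least $1/42$.
\end{proof}

\begin{prop}\label{prop:dccdiff}
Fix $m$. The numbers $\kappa(S)$, where $S$ is an unmarked curve of genus at least $2$ with an integral $m$-differential, satisfy the DCC.
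\end{prop}

\begin{proof}
We keep the notation of the previous proof, with $D=0$, and take tails with respect to the empty marking. By Lemma \ref{lem:basic}(a) and adjunction,
\[
\kappa(S)=P^2+\sum_{x\in D^+}\bar x^2+\sum_{q\text{ tail node}}\ell_q.
\]
For a tail node $q$, let $\mu_q$ be the sum of the $\mu_x$ over the sections meeting $Z_q$. Let $A\subset Z_q$ and $A'\not\subset Z_q$ be the components through $q$. Intersecting \eqref{eq:div} with $Z_q$ and with $\bar x$ gives
\[
\ell_q=\frac{\nu_A-\nu_{A'}}{|\Gamma|(\mu_q+m)},\qquad
\bar x^2=-\sum_{A\cap\bar x\ne\emptyset}\frac{\nu_A}{|\Gamma|(\mu_x+m)}.
\]

Call $y\in A$ an \emph{exit} of $A$ if it is a marked point, or a tail node whose tail does not contain $A$. If $A$ lies in a tail, it has exactly one node $q$ which is not an exit, and $\mu_q$ is the sum of the $\mu_y$ over the exits. Together with \eqref{eq:vertex}, the formulas above give
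\[
m\,\kappa(S)=\sum_{A\bmod\Gamma}a_Aw_A,\qquad
k_Aw_A=\deg(P|_A)-\sum_{y\text{ exit}}\frac m{\mu_y+m}+\frac m{\mu_q+m},
\]
where the last term is present only if $A$ lies in a tail. Finite sums of elements of a DCC set of nonnegative numbers form a DCC set. So it suffices to show that the $w_A$ lie in such a set.

Suppose $A$ lies in no tail. Then $\deg(P|_A)$ is at least the number of exits, so $w_A\ge0$. By the Hurwitz formula, $w_A$ is the degree of a log canonical divisor on the quotient of the normalization of $A$ by $\Gamma_A$. Below a point with ramification index $r$, its coefficient is $1-m/(r(\mu_y+m))$ for an exit $y$, is $1$ for any other node, and is $1-1/r$ otherwise. These coefficients form a DCC set, and so do the resulting degrees.

Suppose $A$ lies in a tail, and put $h(\mu)=\mu/(\mu+m)$. Then $k_Aw_A=\sum_yh(\mu_y)-h(\sum_y\mu_y)$. The cyclic group of order $k=k_A$ acts on $A\cong\PP^1$ and fixes $q$. So the exits form free orbits, with weights $\mu_1,\dots,\mu_r\ge1$, together with at most one other point. Let $\mu_0$ be the weight of that point, or $0$ if there is none. Then
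\[
w_A=\sum_{i=1}^rh(\mu_i)-\frac{h\bigl(\mu_0+k\sum_{i=1}^r\mu_i\bigr)-h(\mu_0)}k .
\]
Since $h$ is concave with $h(0)=0$, this is nonnegative and nondecreasing in each of the integers $k,\mu_0,\dots,\mu_r$. For fixed $r$ its values therefore satisfy the DCC. Finally $w_A\ge r/(m+1)-1$, so $r$ is bounded along a decreasing sequence.
\end{proof}

\subsection{Constructions}
If $u\in K'(S)^*$ has divisor supported on $D$, then the relative differential $du/u$ is a section of $P$. Indeed, at the generic point of a fiber component, $u$ is a unit times a power of a uniformizer of $C'$.

For a marked line $(\PP^1,B)$ with $B=z_1+\dots+z_n$ over $K'$, put
\begin{equation}\label{eq:pk}
\theta_i=\frac1n\sum_{j}d\log\frac{z-z_i}{z-z_j},\qquad p_k=\sum_i\theta_i^k .
\end{equation}
The form $\theta_i$ is determined by its residue $\delta_{ij}-1/n$ at each $z_j$. So $p_k$ is a $\Gamma$-invariant section of $kP$. As $n\ge3$, the differentials $p_2$ and $p_3$ have poles of order exactly $2$ and $3$ at each $z_j$. Proposition \ref{prop:gap} with $m=2$ gives the following.

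\begin{cor}\label{cor:line}
If $(\PP^1,B)$ is not isotrivial, then $\kappa(\PP^1,B)\ge1/756$.
\end{cor}

\begin{lemma}\label{lem:twelve}
Let $S\to T$ be a finite $K$-morphism with $g(S)\ge2$. If $T$ has genus $1$, or is isotrivial of genus at least $2$, then $S$ has an integral $12$-differential.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pull}(a), it is enough to find a nonzero $12$-differential on $T$ which extends to a nodal model over $C'$. In genus $1$, take $\Delta(\alpha)\alpha^{12}$, where $\alpha$ is a nonzero regular $1$-form and $\Delta(\alpha)$ is the corresponding discriminant of the Jacobian. This does not depend on $\alpha$, and it extends to the semistable minimal model.

In the other case $T_{K'}=T_0\times K'$, and $\Gamma$ acts through $\operatorname{Aut}(T_0)$. We need a nonzero invariant $12$-differential on $T_0$. One exists if $T_0/\operatorname{Aut}(T_0)$ has positive genus. If the quotient is $\PP^1$, its orbifold boundary dominates a boundary $\Delta_0$ of type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Then we use $12(K_{\PP^1}+\Delta_0)\sim0$.
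\end{proof}

\begin{lemma}\label{lem:genus}
Let $T$ be a non-isotrivial curve of genus $g\ge2$. Then $T$ has an integral $m$-differential with $m$ depending only on $g$, and $\kappa(T)\ge1/(1512g^8)$.
\end{lemma}

\begin{proof}
Let $f$ be the stable model. For $k\ge1$, let $r_k$ and $\lambda_k$ be the rank and determinant of $f_*\mathcal O(k\omega)$. The Wronskian is a nonzero section of $m_k\omega-f^*\lambda_k$, where $m_k=kr_k+\binom{r_k}2$. Let $W_k$ be its divisor on $T$. Since $\deg\lambda_k\ge0$, the class $m_k\omega-\bar W_k$ is pseudo-effective.

The Siegel modular forms of a suitable weight $a=a(g)$ have no common zero, and they define sections of $a\lambda_1$ on the stack $\overline{\mathcal M}_g$. Multiplying one of them by the $a$-th power of the first Wronskian gives an integral $am_1$-differential.

Now let $k$ be minimal with $r=(2k-1)(g-1)\ge g^2$. Then $k\ge2$, $r=r_k$ and $r\le g^2+2g-3\le4g^2/3$. We have $\deg W_k=gr^2$, and so $m_k\le r^2$. At any point, the vanishing orders $a_0<\dots<a_{r-1}$ of $|kK_T|$ satisfy $a_i\le i+g$, and $a_i=i$ for $i<r-g$. So $W_k$ has multiplicities at most $g^2$, and its support has at least $g^3$ geometric points. As $\deg W_1=g^3-g$, the principal divisor $m_kW_1-m_1W_k$ is nonzero.

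If this is the divisor of $u\in K(T)$, then $du/u$ is an integral $1$-differential on $(T,D)$, where $D$ is the support of $W_1+W_k$. By Proposition \ref{prop:gap} and Lemma \ref{lem:basic}(b),
\[
\frac1{168}\le\kappa(T,D)\le(1+m_1+m_k)^2\kappa(T)\le9g^8\kappa(T).\qedhere
\]
\end{proof}

\section{The branch divisor inequality}\label{sec:branch}

A cover $T\to\PP^1_K$ is \emph{indecomposable} if there is no field strictly between $K(z)$ and $K(T)$.

\begin{theorem}\label{thm:branch}
Let $\varphi:T\to\PP^1_K$ be an indecomposable cover of degree $d\ge2$, whose reduced branch divisor $B$ has degree $n\ge128d^8$. Then $\kappa(\PP^1,B)\le65d^7\kappa(T)$.
\end{theorem}

Let $\cP$ be the stable model of $(\PP^1,B)$, with sections $\bar z_1,\dots,\bar z_n$, and let $\varphi:\cT\to\cP$ be the admissible cover. For a node $q$ of $\cP$, let $\cP_q$ be a side of $q$ carrying at most $n/2$ marked points. Let $I_q$ index these points, and put $j_q=|I_q|\ge2$.

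Put $\psi_i=-\bar z_i^2$. Recall that $\psi_i$ is the total length of the nodes separating $z_i$ from any two other chosen markings. Averaging over the choices gives
\begin{equation}\label{eq:psi}
\psi_i=\sum_{q:\ i\in I_q}\ell_q\frac{(n-j_q)(n-j_q-1)}{(n-1)(n-2)}
+\sum_{q:\ i\notin I_q}\ell_q\frac{j_q(j_q-1)}{(n-1)(n-2)}.
\end{equation}
We also have $\omega_\cP^2=-\sum_q\ell_q$, since the minimal resolution of $\cP$ is obtained from a $\PP^1$-bundle by $\sum k_q$ blowups. Hence
\begin{equation}\label{eq:upper}
\kappa(\PP^1,B)\le\sum_i\psi_i=\sum_q\ell_q\frac{j_q(n-j_q)}{n-1}\le\sum_q\ell_qj_q .
\end{equation}

\begin{definition}
A node $q$ is \textbf{hidden} if each connected component of $\varphi^{-1}(\cP_q)$ meets at most one ramification section, and \textbf{visible} otherwise. We write $\Lh$ and $\Lv$ for the sums of $\ell_qj_q$ over the hidden and the visible nodes.
\end{definition}

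\subsection{Visible nodes}
Let $r_x$ be the ramification index at $x$, and put $c_i=\sum_{x\mapsto z_i}(r_x-1/r_x)\ge3/2$. We have $\bar x^2=-\psi_i/r_x$ for $x$ over $z_i$. Squaring $\omega_\cT=\varphi^*\omega_\cP+\sum(r_x-1)\bar x$ and using Lemma \ref{lem:basic}(a) gives
\begin{equation}\label{eq:hurwitz}
\kappa(T)=\sum_ic_i\psi_i-d\sum_q\ell_q+\tau(\cT,0).
\end{equation}
This is the counterpart for $\kappa$ of the known formula for the Hodge class on Hurwitz spaces; see \cite{GK}.

\begin{lemma}\label{lem:visible}
We have $\displaystyle\kappa(T)\ge\frac{\Lv}{32d}-\frac{2d\,\Lh}n$.
\end{lemma}

\begin{proof}
Fix $q$, and put $j=j_q$ and $c=\sum_{i\in I_q}c_i$. Let $Z$ be a connected component of $\varphi^{-1}(\cP_q)$. Suppose it has degree $d_Z$, arithmetic genus $g_Z$, and $b_Z$ points over $q$. Then
\[
2g_Z-2+b_Z=-d_Z+\sum_x(r_x-1),
\]
where $x$ runs over the ramification sections meeting $Z$. If $(g_Z,b_Z)=(0,1)$, then $Z$ is a tail whose node has length $\ell_q/d_Z$, and we put $t_Z=1/d_Z$. Otherwise we put $t_Z=0$. Define
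\[
\varepsilon_Z=\sum_x\Bigl(r_x-\frac1{r_x}\Bigr)-d_Z+t_Z
=2g_Z-2+b_Z+\sum_x\Bigl(1-\frac1{r_x}\Bigr)+t_Z .
\]
If $Z$ meets at most one ramification section, it is a tail and $\varepsilon_Z=0$. Otherwise $\varepsilon_Z\ge1/3$. This is immediate unless $Z$ is a tail with exactly two ramification points. In that case their indices satisfy $r+r'=d_Z+1$, and $1-1/r-1/r'+1/(r+r'-1)\ge1/3$.

Let $\varepsilon=\sum_Z\varepsilon_Z=c-d+\sum_Zt_Z$. The first fraction in \eqref{eq:psi} is at least $(1-j/n)^2$. So \eqref{eq:hurwitz} gives $\kappa(T)\ge\sum_q\ell_q\beta_q$, where
\[
\beta_q=c\Bigl(1-\frac jn\Bigr)^2-d+\sum_Zt_Z\ \ge\ \max\Bigl\{\frac c4-d,\ \varepsilon-\frac{2cj}n\Bigr\}.
\]
If $q$ is hidden, then $\varepsilon=0$ and $c\le d$, so $\beta_q\ge-2dj/n$. If $c\ge8d$, then $\beta_q\ge c/8\ge j/(32d)$. If $q$ is visible and $c<8d$, then $j<16d/3$, so $\varepsilon\ge1/3>j/(16d)$. Since $n\ge512d^2$, we again get
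\[
\beta_q\ge\frac j{16d}-\frac{16dj}n\ge\frac j{32d}.\qedhere
\]
\end{proof}

\subsection{Hidden nodes}
Let $\widetilde T\to\PP^1_{K'}$ be the Galois closure of $\varphi$, with $K'$ so large that $\widetilde T$ is geometrically connected. Its group $G$ acts transitively on the set $\Omega$ of the $d$ sheets. The larger group $G^+=\operatorname{Gal}(K'(\widetilde T)/K(z))$ acts primitively on $\Omega$, because $\varphi$ is indecomposable.

Let $y\in\widetilde T$ be a ramification point, of index $r_y$. Let $\sigma_y\in G$ be the generator of its stabilizer acting on the tangent line by $e^{2\pi i/r_y}$. Since $G^+$ fixes $\CC$, we have $\sigma_{\gamma y}=\gamma\sigma_y\gamma^{-1}$ for $\gamma\in G^+$.

Let $U$ be the real vector space with basis the unordered pairs $\{a,b\}\subset\Omega$. For $\xi=(\xi_{ab})\in U$, put $\xi(a)=\sum_{b\ne a}\xi_{ab}$. To a permutation $\sigma$ we attach
\[
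\chi(\sigma)=\sum_{a:\ \sigma a\ne a}\{a,\sigma a\}\in U .
\]
Thus $\chi(\sigma)(a)$ is $2$ if $\sigma$ moves $a$, and is $0$ otherwise.

\begin{lemma}\label{lem:form}
There is a positive semidefinite symmetric bilinear form $Q$ on $U$ such that
\begin{enumerate}[label=(\roman*)]
\item $\sum_yr_y\chi(\sigma_y)$ lies in the kernel of $Q$;
\item $Q(\chi(\sigma),\chi(\sigma'))\ge4$ if $\sigma,\sigma'\ne1$ have disjoint supports;
\item $Q(\chi(\sigma),\chi(\sigma))\le2d^6$ for all $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector in (i) is $G^+$-invariant, so it has a positive multiple $w$ with $w(a)=1$ for all $a$. Write $a\sim b$ if $w_{ab}\ge1/d$. This defines a $G^+$-invariant graph on $\Omega$ with at least one edge, and by primitivity it is connected. Define
\[
Q(\xi,\xi)=\frac{d^3}4\sum_a\sum_{b\sim a}\Bigl(\frac{\xi_{ab}}{w_{ab}}-\xi(a)\Bigr)^2-\frac14\sum_{\{a,b\}}\bigl(\xi(a)-\xi(b)\bigr)^2 .
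\]
Let $\Phi$ denote the first double sum. The sum of $(\xi(a)-\xi(b))^2$ over the edges of the graph is at most $2\Phi$. Any two vertices are joined by a path of length less than $d$, so $(\xi(a)-\xi(b))^2\le2d\Phi$ for every pair. There are fewer than $d^2/2$ pairs, so $Q$ is semidefinite. As $Q(w,w)=0$, we get (i).

Suppose $\sigma$ and $\sigma'$ have disjoint supports, of sizes $s,s'\ge2$. Put $\xi=\chi(\sigma)$ and $\xi'=\chi(\sigma')$. For each $a$, one of these vectors vanishes on all pairs containing $a$. So the first sum contributes nothing to $Q(\xi,\xi')$, and
\[
Q(\xi,\xi')=\frac14\Bigl(\sum_a\xi(a)\Bigr)\Bigl(\sum_a\xi'(a)\Bigr)-\frac d4\sum_a\xi(a)\xi'(a)=ss'.
\]
Finally, for $\xi=\chi(\sigma)$ we have $\Phi\le d(4d^2+4d)\le8d^3$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:hidden}
We have $\Lh\le d^6\Lv$.
\end{lemma}

\begin{proof}
Let $\widetilde\cT\to\cP$ be the admissible $G$-cover. Let $q$ be a hidden node, and let $Z$ be a connected component of the preimage of $\cP_q$, with stabilizer $H\subset G$.

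In a nearby smooth fiber of $\cP$, the vanishing cycle of $q$ bounds a disc containing the $z_i$ with $i\in I_q$. The group $H$ is the monodromy group over this disc. So it is generated by one inertia generator $\sigma_i$ for each $i\in I_q$. Its orbits on $\Omega$ correspond to the components of $\varphi^{-1}(\cP_q)$. Since $q$ is hidden, the $\sigma_i$ have pairwise disjoint supports. Hence $j_q\le d/2$, the group $H$ is abelian, and $\sigma_y=\sigma_i$ for every section $\bar y$ over $\bar z_i$ which meets $Z$. Put
\[
\xi_Z=\sum_{i\in I_q}\chi(\sigma_i).
\]
The number $Q_i=Q(\chi(\sigma_y),\chi(\sigma_y))$ is the same for all $y$ over $z_i$, because the form just constructed is $G$-invariant. By Lemma \ref{lem:form}(ii),
\[
Q(\xi_Z,\xi_Z)\ge\sum_{i\in I_q}Q_i+4j_q(j_q-1).
\]

Let $V_Z$ be the part supported on $Z$ of the pullback of the Cartier divisor $k_q\cP_q$. Then $V_Z^2=-|H|\ell_q$, and $V_Z\cdot\bar y=\ell_q$ if $\bar y$ meets $Z$. Distinct divisors $V_Z$ are orthogonal. Indeed, their supports are disjoint or nested, and in the nested case the larger divisor is a multiple of the fiber near the smaller support.

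Consider the divisor with coefficients in $U$
\[
\Xi=\sum_yr_y\,\bar y\otimes\chi(\sigma_y)+\sum_{q\text{ hidden}}\ \sum_ZV_Z\otimes\xi_Z .
\]
Write $Q$ as a sum of squares of linear forms. By Lemma \ref{lem:form}(i), each of these forms takes $\Xi$ to a real divisor of degree $0$ on the generic fiber. By the Hodge index theorem, the square $\Xi^2$ formed using $Q$ is at most $0$.

There are $|G|/r_y$ sections $\bar y$ over $\bar z_i$, each of square $-\psi_i/r_y$. For each hidden $q$ there are $|G|/|H|$ components $Z$, and for $i\in I_q$ each of them meets $|H|/r_y$ of these sections. Thus $Z$ contributes $(2-1)|H|\ell_qQ(\xi_Z,\xi_Z)$ to $\Xi^2$, and the horizontal part contributes $-|G|\sum_iQ_i\psi_i$. Using \eqref{eq:psi} and Lemma \ref{lem:form}(iii), we obtain
\begin{align*}
\sum_{q\text{ hidden}}\ell_q\Bigl(\sum_{i\in I_q}Q_i+4j_q(j_q-1)\Bigr)
&\le\sum_iQ_i\psi_i\\
&\le\sum_{q}\ell_q\Bigl(\sum_{i\in I_q}Q_i+2d^6\frac{j_q(j_q-1)}{n-1}\Bigr).
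\end{align*}
For hidden nodes the sums of the $Q_i$ cancel, and $2d^6\le n-1$. For visible nodes the last bracket is at most $3d^6j_q$. Therefore $3\sum_{q\text{ hidden}}\ell_qj_q(j_q-1)\le3d^6\Lv$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
Since $n\ge128d^8$, Lemmas \ref{lem:visible} and \ref{lem:hidden} give $\kappa(T)\ge\Lv/(64d)$. By \eqref{eq:upper},
\[
\kappa(\PP^1,B)\le(1+d^6)\Lv\le64d(1+d^6)\kappa(T)\le65d^7\kappa(T).\qedhere
\]
\end{proof}

\section{Covers with branch divisor of bounded volume}\label{sec:bounded}

\begin{theorem}\label{thm:dcc}
Fix $d$ and $v$. Consider the non-isotrivial curves $S$ of genus at least $2$ with a $K$-morphism $S\to\PP^1$ of degree at most $d$, \'etale outside a reduced divisor $B$ with $\kappa(\PP^1,B)\le v$. The numbers $\kappa(S)$ satisfy the DCC.
\end{theorem}

Here $(\PP^1,B)$ is not isotrivial, since there are only finitely many covers of given degree and branch set.

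\subsection{A bounded family of vector fields}
We use the signature map of a binary form \cite{Olv}, which L\"u and Zhang applied to volumes in \cite[\S4]{LZ}. We add higher invariants to it in order to descend the foliation to the image.

\begin{lemma}\label{lem:signature}
There is a bounded family, depending only on $v$, of smooth quasi-projective surfaces $U$ with a nowhere vanishing vector field $\partial$, with the following property. For each non-isotrivial $(\PP^1,B)$ with $\kappa(\PP^1,B)\le v$, some member admits an embedding $L=\CC(U)\subset K(z)$ such that
\begin{enumerate}[label=(\roman*)]
\item $[K(z):L]\le324v$, and $\partial$ extends to a $K$-derivation of $K(z)$;
\item if the valuation of a closed point $x\in\PP^1_K$ has a center on $U$, then $x\notin B$ and $\partial$ is regular at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the notation of \eqref{eq:pk}, put $\alpha=p_3/p_2$ and $u_k=p_k/\alpha^k\in K(z)$. Define a $K$-derivation by $\partial u=du/\alpha$. Note that $u_1=0$ and $u_3=u_2\ne0$.

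Choose $z$ with all $z_i$ finite, and write $\theta_i=b_i\,dz$. Then $b_i=(z-z_i)^{-1}-\beta$, where $\beta=\frac1n\sum_j(z-z_j)^{-1}$, and
\[
b_i'+2\beta b_i=-b_i^2+\frac1n\sum_jb_j^2 .
\]
The terms involving $\beta$ cancel when we differentiate the ratios $u_k$, and we find
\begin{equation}\label{eq:rec}
\frac1k\,\partial u_k=-u_{k+1}+\frac{u_2u_{k-1}}n-u_k\Bigl(2-\frac{3u_4}{u_2}+\frac{3u_2}n\Bigr).
\end{equation}

Let $L_k=\CC(u_2,\dots,u_k)$ and $L=\bigcup_kL_k$. At a general point $x$ of a general fiber, the numbers $\theta_i/\alpha$ are the coordinates of the $z_i$ in the affine line $\PP^1\setminus\{x\}$. Their power sums $u_k$ therefore determine $(\PP^1,B,x)$ up to isomorphism. As $(\PP^1,B)$ varies in moduli and has finitely many automorphisms, $L$ has transcendence degree $2$.

By \eqref{eq:rec}, $L_{k+1}=L_k(\partial L_k)$ for $k\ge4$. If $L_{k+1}$ is algebraic over $L_k$, it is stable under $\partial$, and so equals $L$. Also $L_4\ne\CC$, since otherwise $L=\CC$. It follows that $L_5$ has transcendence degree $2$, and then that $L=L_6$.

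Let $Y_0\subset\mathbb A^4$ be the closure of the image of $(u_2,u_4,u_5,u_6)$. These functions are quotients of sections of $18P$ by $p_3^6$. Since $P$ is nef,
\[
[K(z):L]\cdot\deg Y_0\le18^2v.
\]
Formula \eqref{eq:rec} expresses $\partial u_2,\partial u_4,\partial u_5$ as rational functions of bounded degree. The same holds for $\partial u_6$: differentiate the irreducible equation, of degree at most $\deg Y_0$, relating $u_6$ to a transcendence basis chosen among $u_2,u_4,u_5$. Let $U\subset Y_0$ be the smooth locus where $u_2$, the denominators of these expressions, and $\partial$ do not vanish. The pairs $(U,\partial)$ lie in a bounded family, and (i) holds.

By \eqref{eq:rec}, all $u_k$ are regular on $U$. If $x$ has a center on $U$, the functions $\theta_i/\alpha$ are therefore regular at the points over $x$. If $x\in B$, then $\alpha$ has a pole at $x$, so $\partial$ vanishes at $x$. It then vanishes at the center of $x$, which is impossible. So $x\notin B$. The form $\theta_1-\theta_2$ has no zeros, so $\alpha$ has no zero at $x$, and $\partial$ is regular there.
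\end{proof}

We refer to \cite{Bru} for singularities of foliations.

\begin{lemma}\label{lem:resolve}
Let $(U_s,\partial_s)$ be a sequence in this family whose members have rational first integrals. After passing to a subsequence, there are compactifications $Y_s\supset U_s$, all fibers of one smooth projective family, such that:
\begin{enumerate}[label=(\roman*)]
\item the union $\Sigma_s$ of the non-invariant curves in $Y_s\setminus U_s$ is smooth, misses the singular points of the foliation, and is transverse to it;
\item in suitable analytic coordinates, each singular point is either a \emph{saddle}, with first integral $x^ay^b$, or a \emph{base point}, with first integral $x^b/y^a$, where $a,b$ are coprime positive integers;
\item the sum $\varepsilon_s$ of $1/(ab)$ over the base points tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a minimal closed subset of the parameter space containing infinitely many terms, and keep only those terms. This subset is irreducible, and each of its proper closed subsets contains finitely many terms.

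Compactify the geometric generic member. By Seidenberg's theorem, followed by further blowups at the boundary, we may assume that it has reduced singularities and satisfies (i). Spread this model out over an open subset of a finite cover of the parameter space, so that the singular points form finitely many sections and have non-nilpotent linear part. A singularity with non-nilpotent linear part and a meromorphic first integral is linearizable with nonzero rational eigenvalue ratio. This gives (i) and (ii).

Along each singular section, consider the invariant $\operatorname{tr}^2/\det$ of the linear part. At a base point it equals $(a+b)^2/(ab)$. It is not identically equal to such a number, because the generic singularity is reduced. So each pair $(a,b)$ occurs at a base point for only finitely many $s$, which gives (iii).
\end{proof}

We also need a uniform version of a known case of bounded negativity (see \cite{Hao}).

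\begin{lemma}\label{lem:neg}
The self-intersections of smooth rational curves on the fibers $Y$ of a smooth projective family of surfaces are bounded below.
\end{lemma}

\begin{proof}
Let $A$ be such a curve, with $A^2=-k$, so that $K_Y\cdot A=k-2$. We have $\chi(2K_Y+A)=\chi(\mathcal O_Y)+K_Y^2+k-3$. So for $k$ large, either $2K_Y+A$ or $-K_Y-A$ is effective.

In the first case $K_Y+A$ has nonnegative Iitaka dimension. The logarithmic Miyaoka inequality \cite{Miy} then gives $K_Y^2+k-4=(K_Y+A)^2\le3(c_2(Y)-2)$. In the second case, choose a relatively ample $H$ with $H-K_Y$ ample on all fibers. Then $k-2\le H\cdot A\le-H\cdot K_Y$.
\end{proof}

\subsection{Marking the base points}
Let $S_s$ be a sequence of curves as in Theorem \ref{thm:dcc}. The vector fields $\partial_s$ have rational first integrals, namely the coefficients of the minimal polynomial over $L$ of a nonconstant element of $K$. So we may pass to a subsequence as in Lemma \ref{lem:resolve}. Put $e=324dv$, so that $[K(S_s):L]\le e$.

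\begin{prop}\label{prop:drill}
There are an integer $N>0$, independent of $s$, and reduced divisors $E_s$ on $S_s$, such that
\[
N^2\kappa(S_s,E_s)\in\ZZ\qquad\text{and}\qquad0\le\kappa(S_s,E_s)-\kappa(S_s)\le e\,\varepsilon_s .
\]
\end{prop}

\begin{proof}
We omit $s$ from the notation.

\emph{Step 1: the model.} The field of constants of $\partial$ in $L$ is $K_0=L\cap K$. It is the function field of a curve $C_0$, and is algebraically closed in $L$. Let $Y'\to Y$ be the blowup of each base point with weights $(a,b)$, and let $E_0$ be the reduced exceptional divisor. Then $E_0^2=-\varepsilon$, and we get a morphism $f:Y'\to C_0$ for which $E_0$ is horizontal. Its generic fiber $Y_\eta$ is covered by $\PP^1_K$, so it has genus $0$.

The cover $S\to Y_\eta\times_{K_0}K$ is \'etale outside $\Sigma\cup E_0$. Indeed, any other horizontal curve meets $U$, so $\partial$ is regular and nonzero at the corresponding point of $Y_\eta$. By Lemma \ref{lem:signature}(ii), $\partial$ is regular at the points of $\PP^1_K$ above it. Hence these points are unramified, and they are not in $B$.

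In local coordinates, $f$ has one of three forms.
\begin{enumerate}[label=(\alph*)]
\item At a regular point of the foliation off $E_0$, we have $f=y^k$, and $\Sigma$ is empty or is $\{x=0\}$.
\item At a saddle, $f=(x^ay^b)^k$.
\item Along $E_0$, we have the quotient of a chart with $f=y^k$ and $E_0=\{x=0\}$ by a cyclic group acting faithfully on $y$.
\end{enumerate}
Choose $K'\supset K$ Galois over $K_0$, with ramification indices divisible by the multiplicities in the fibers of $f$. Let $\cY$ be the normalization of $Y'\times_{C_0}C'$. Over (a) and (c) it is smooth over $C'$, with fiber coordinate $x$. Over (b) it has nodes $uv=t^r$, with $x=u^b$ and $y=v^a$.

After enlarging $K'$, the preimage of $\Sigma\cup E_0$ consists of disjoint sections, and we have an admissible cover $\cX\to\cY$ with generic fiber $S_{K'}$. The composite $\pi:\cX\to Y'$ is finite and $\Gamma$-invariant. Let $E\subset S$ be the reduced preimage of $E_0$. Then $\cX$ is a model of $(S,E)$.

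\emph{Step 2: the change in volume.} We have $\tau(\cX,E)\le\tau(\cX,0)$. So Lemma \ref{lem:basic} and adjunction give
\[
0\le\kappa(S,E)-\kappa(S)\le(\omega+\bar E)^2-\omega^2=-\bar E^2 .
\]
The components of $\bar E$ are disjoint, have negative square, and appear in $\pi^*E_0$ with coefficient at least $1$. Hence $-\bar E^2\le-(\pi^*E_0)^2=[K(S):L]\,\varepsilon\le e\varepsilon$.

\emph{Step 3: the tails.} Let $q$ be a tail node of $(\cX,E)$, and let $(a,b)$ be the type of the saddle $\pi(q)$. We claim that $a$ and $b$ are bounded independently of $s$.

Since $Y_\eta$ has genus $0$, the fibers of $f$ on a resolution of $Y'$ are trees of smooth rational curves. So $\pi(q)$ separates its fiber. Let $\Theta$ be the side to which the branch of $Z_q$ at $q$ maps. The connected component of $\pi^{-1}(\Theta)$ containing this branch is contained in $Z_q$. It maps onto $\Theta$, because the two branches of each node over a saddle cover the two branches of the saddle. As $Z_q$ misses $\bar E$, the curve $\Theta$ misses $E_0$.

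Thus $\Theta$ is a negative definite tree of smooth rational curves in $Y$. It has at most $b_2(Y)$ components, so by Lemma \ref{lem:neg} its intersection matrix $M$ belongs to a finite set. The fiber has degree $0$ on each component of $\Theta$, and $\Theta$ meets the rest of the fiber only at $\pi(q)$. So the ratio of the two multiplicities at $\pi(q)$, which is $a/b$ or $b/a$, is a diagonal entry of $-M^{-1}$. This proves the claim.

\emph{Step 4: the index.} Let $p$ be a point of the stable model of $(S,E)$. We bound the order of the character by which its stabilizer acts on the fiber of $\mathcal O(P)$. If $p$ is a node or a marked point, taking residues shows that the order is at most $2$.

Otherwise let $A\subset\cX$ be the strict transform of the component through $p$, and let $q\in A$ be the point over $p$. It is either a smooth point of the fiber, lying over a chart (a), or a tail node. The fiber of $\mathcal O(P)$ at $p$ is the cotangent line of $A$ at $q$. A local coordinate on $\pi(A)$ pulls back to an invariant function on $A$. Its order of vanishing at $q$ is at most $e$ in the first case, and at most $e\max(a,b)$ in the second. The order of the character divides this order of vanishing, so it is bounded by Step 3. Now apply Lemma \ref{lem:basic}(c).
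\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dcc}]
Suppose that $\kappa(S_s)$ is strictly decreasing, and pass to a subsequence as above. The numbers $\kappa(S_s,E_s)$ are bounded and lie in $N^{-2}\ZZ$, so we may assume they all equal some $\kappa_0$. Then $\kappa(S_s)\le\kappa_0$ and $\kappa(S_s)\to\kappa_0$. This is impossible for a strictly decreasing sequence.
\end{proof}

\section{Leaves of bounded gonality}\label{sec:proof}

\subsection{Descending the pencil}
A pencil computing the gonality need not be defined over $K$. The following remedy is standard; compare \cite[Theorem 2.5]{Poo}.

\begin{lemma}\label{lem:descent}
Let $S$ be a curve over $K$ of genus at least $2$ and geometric gonality at most $d$. There is a finite $K$-morphism $S\to T$ with $g(T)\ge1$ such that either
\begin{enumerate}[label=(\alph*)]
\item $g(T)\le(d-1)^2$, or
\item there is an indecomposable cover $T\to\PP^1_K$ for which $S\to\PP^1_K$ has degree at most $d$.
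\end{enumerate}
\end{lemma}

\begin{proof}
Take a function of degree $d_0\le d$ in $\bar K(S)$, and adjoin its Galois conjugates to $\bar K$ one at a time. We claim that each resulting subfield, of index $d_0/a$ say, has genus at most $(a-1)^2$. This holds at the first step. If a later step has degree $r$, the Castelnuovo--Severi inequality bounds the new genus by
\[
r(a-1)^2+(r-1)(ra-1)\le(ra-1)^2.
\]
The last subfield is Galois stable. It gives a $K$-morphism $S\to S_0$ of degree at most $d$, with $g(S_0)\le(d-1)^2$.

If $g(S_0)\ge1$, take $T=S_0$. Otherwise choose a maximal chain of fields from $K(S_0)$ to $K(S)$, and let $K(T)$ be its first member of positive genus. The preceding member is rational over $K$ by Tsen's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:vol}, we must study $\kappa(S)$ for non-isotrivial curves $S$ of genus at least $2$ and geometric gonality at most $d$. Choose $T$ as in Lemma \ref{lem:descent}. We prove the lower bound and the DCC in each of three cases.

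\emph{Case 1: $T$ has genus $1$ or is isotrivial.} By Lemma \ref{lem:twelve}, $S$ has an integral $12$-differential. Proposition \ref{prop:gap} gives $\kappa(S)\ge1/85176$, and Proposition \ref{prop:dccdiff} gives the DCC.

\emph{Case 2: $T$ is not isotrivial and $2\le g(T)<64d^9$.} By Lemmas \ref{lem:pull} and \ref{lem:genus},
\[
\kappa(S)\ge\kappa(T)\ge\frac1{1512\cdot2^{48}d^{72}}\ge(2d)^{-72}.
\]
The same lemmas give an integral $m$-differential on $S$, with $m$ bounded in terms of $d$. So the DCC follows from Proposition \ref{prop:dccdiff}.

\emph{Case 3: $T$ is not isotrivial and $g(T)\ge64d^9$.} We are in case (b) of Lemma \ref{lem:descent}. By the Hurwitz formula, the reduced branch divisor $B$ of $T\to\PP^1$ has degree greater than $2g(T)/d\ge128d^8$. Corollary \ref{cor:line} and Theorem \ref{thm:branch} give
\begin{equation}\label{eq:case3}
\frac1{756}\le\kappa(\PP^1,B)\le65d^7\kappa(T)\le65d^7\kappa(S).
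\end{equation}
So $\kappa(S)\ge1/(49140d^7)\ge(2d)^{-72}$.

For the DCC we may assume that $\kappa(S)\le v$ for a fixed $v$. Let $B^+\ge B$ be the reduced branch divisor of $S\to\PP^1$. By Theorem \ref{thm:dcc}, it suffices to bound $\kappa(\PP^1,B^+)$.

Let $M_0=\omega+\bar B$ on the stable model $\cP$ of $(\PP^1,B)$. We use the notation of Lemma \ref{lem:pull}(b), with $\cW$ also dominating the admissible cover of $\cP$ given by $T$. Let $M$ be the pullback of $M_0$ to $\cW$. On the admissible cover, $M_0$ pulls back to $\omega$ plus the marked sections. So $M-P_T$ is effective by \eqref{eq:tails}. Together with \eqref{eq:case3}, this gives
\[
P_T\cdot M\le M^2\le65d^8P_T^2 .
\]

For nef classes on a surface, $A-A'$ is big as soon as $A^2>2A\cdot A'$ \cite[Theorem 2.2.15]{Laz}. So with $c=131d^8$ the class $cP_T-M$ is big, and hence so is $cP_S-M$. Therefore
\[
M\cdot\bar R\le M\cdot P_S\le cP_S^2\le cv .
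\]
The image of $R$ contains $B^+-B$, so $M_0\cdot(\bar B^+-\bar B)\le cv$. Apply the Hodge index theorem to $M_0$ and the positive part of $\omega+\bar B^+$. With Lemma \ref{lem:basic}(b), it gives
\[
\kappa(\PP^1,B^+)\le\vol(\omega+\bar B^+)\le\frac{(M_0^2+cv)^2}{M_0^2}.
\]
By \eqref{eq:case3}, the right side is bounded in terms of $d$ and $v$. \qed

\begin{remark}
If the gonality $d$ is prime and the genus is at least $64d^9$, then $T=S$ in the proof of Lemma \ref{lem:descent}. So we get the better bound $\vol(\cF)\ge1/(49140d^7)$.
\end{remark}

\subsection{A hyperelliptic example}\label{sec:example}
Let $n=2g+2\ge6$, and let $S_g$ be the curve
\[
y^2=z^n-t(z+1)
\]
over $\CC(t)$. After rescaling $z$, the branch points tend to the roots of $z^n-1$ as $t\to0$, and to the roots of $z^n-z$ as $t\to\infty$. So the stable model $\cP$ is smooth over these two values. The function $z^n/(z+1)$ has exactly one other critical point, and it is simple. Thus the nodes of $\cP$ have $j_q=2$ and total length $1/2$, and the double cover has no tails. By \eqref{eq:upper} and \eqref{eq:hurwitz},
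\[
\kappa(S_g)=\frac32\cdot\frac{n-2}{n-1}-1=\frac{g-1}{2g+1}.
\]
These volumes increase to $1/2$. So the discreteness which holds in fixed genus fails for every bound on the gonality.

\end{document}
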